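\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{THEOREM}[section]
\newtheorem{prop}[teo]{PROPOSITION}
\newtheorem{lema}[teo]{LEMMA}
\newtheorem{coro}[teo]{COROLLARY}
\newtheorem{obser}[teo]{REMARK}
\newenvironment{demo}{\noindent{\bf Proof.} \rm}{\hfill$\square$\medskip}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Hom}{Hom}
\def\LL{{\rm L}}
\def\tL{\tilde{\rm L}}
\def\HH{{\rm H}}
\def\E{{\rm E}}
\def\B{{\rm B}}
\def\N{{\rm N}}
\def\D{{\rm D}}
\def\K{{\mathbf K}}
\def\C{{\mathbf C}}
\def\PP{{\mathbf P}}
\def\V{{\mathbf V}}
\def\Ab{{\mathbf{Ab}}}
\def\CAT{{\mathbf{CAT}}}
\def\Sets{{\mathbf{Sets}}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\eps{\varepsilon}

\begin{document}

\title{The Grothendieck construction over a Ramsey category}
\author{Claude}
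\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the small categories over which homotopy colimits are ordinary colimits. We prove that over any category with the Ramsey property, colimits of abelian groups are exact and colimits of simplicial sets preserve all weak equivalences. We give two criteria for exactness, one by diagrams on surfaces and one by invariant measures. We also show that exactness lies strictly between the Ramsey property and the preservation of weak equivalences.
\end{abstract}

\section{Introduction}

By Thomason's theorem \cite{T}, the Grothendieck construction $\int_\K\LL$ of a functor $\LL:\K\to\CAT$ is a model for the homotopy colimit of the nerves $\N\LL(k)$. Its homology is thus the abutment of a spectral sequence, and Pirashvili and Redondo \cite{PR} found the analogue for cohomology with coefficients in a natural system. We ask over which categories $\K$ no spectral sequence is needed.

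Call $\K$ \emph{exact} if $\colim:\Ab^\K\to\Ab$ is an exact functor. Call $\K$ \emph{strict} if $\hocolim Y\to\colim Y$ is a weak equivalence for every $\K$-diagram $Y$ of simplicial sets, with no cofibrancy assumption. Filtered categories have both properties.

Oberst \cite{O} conjectured that a connected exact category is filtered. Isbell \cite{I} proved this for monoids, using an equational criterion (see Lemma \ref{isbell}). Isbell and Mitchell \cite{IM} then found a counterexample, the category of finite ordered sets and increasing injections. We show that their example is an instance of a general principle: every structural Ramsey theorem is a vanishing theorem. More precisely, we prove the implications
$$\mbox{filtered}\ \Longrightarrow\ \mbox{Ramsey}\ \Longrightarrow\ \mbox{exact}\ \Longrightarrow\ \mbox{strict}$$
(Theorems \ref{ramsey} and \ref{strict}). So, for any Ramsey category $\K$ and any functor $\LL$, one has
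$$\textstyle \N\int_\K\LL\ \simeq\ \colim_k \N\LL(k)
\qquad\mbox{and}\qquad
\HH_*(\int_\K\LL)\ \cong\ \colim_k\HH_*(\LL(k)).$$
This applies to the categories of embeddings of finite ordered graphs, hypergraphs and metric spaces, and of naturally ordered finite Boolean algebras and vector spaces. In these categories no two distinct parallel arrows can be coequalized. When $\K$ is countable, the spectral sequence of \cite{PR} reduces to a short exact sequence (Corollary \ref{bw}).

We also give two necessary and sufficient conditions for exactness. The first says that Oberst's conjecture is true up to maps of degree one. A connected category is exact if and only if every diagram in it indexed by a closed oriented surface acquires a cocone after composition with such a map (Theorem \ref{first}). The second concerns categories having a Ramsey expansion with finite fibres, and reduces exactness to the existence of invariant measures modulo $n$ (Theorem \ref{second}).

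None of the three implications can be reversed. Finite posets with an arbitrary linear order form an exact category which is not Ramsey (Theorem \ref{posets}). Finite $\F_2$-vector spaces with an arbitrary linear order form a strict category which is not exact (Theorem \ref{spaces}).

Several earlier works are close to ours. The passage from Ramsey properties to fixed points on compact spaces is due to Kechris, Pestov and Todorcevic \cite{KPT}. Hadek \cite{H} expressed it as the non-emptiness of limits of finite sets. Evans \cite{E} applied extreme amenability to the duals of permutation modules of $\omega$-categorical Ramsey structures, in order to describe their submodules. The proof of Theorem \ref{ramsey} rests on a duality of the same kind. For ordered sets, integral solutions of equations like Isbell's appear as the crystals of Ciardo and \v Zivn\'y \cite{CZ}.

\section{Homology of small categories}

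This section contains notation and the algebraic facts to be used below. Essentially small categories are tacitly replaced by skeleta. For $F:\K\to\Ab$, the groups $\HH_n(\K,F)$ are the left derived functors of $\colim$. For $G:\K^{\rm op}\to\Ab$, the groups $\HH^n(\K,G)$ are the right derived functors of $\lim$. We write $\HH_n(\C)$ for the integral homology of the classifying space $\B\C$.

Exactness and strictness can be tested on each component, so we mostly consider connected categories. We say that $\K$ is \emph{directed} if it is non-empty and any two objects have morphisms to a common object.

Let $\Z\K(c,d)$ be the free abelian group on the set of morphisms $c\to d$, and let $\eps:\Z\K(c,d)\to\Z$ be the sum of the coefficients. Composition extends bilinearly, and $\eps$ is multiplicative. The functor $\Z\K(c,-)$ is projective, and $\eps$ identifies its colimit with $\Z$.

The next lemma is Isbell's criterion \cite{I,IM}. We include a proof of the form we need.

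\begin{lema}\label{isbell}
A connected category $\K$ is exact if and only if it is directed and satisfies the following condition.

$(*)$ For any $f_0,\dots,f_m:c\to d$ there are an object $e$ and $h\in\Z\K(d,e)$ such that $\eps(h)=1$ and $hf_0=\dots=hf_m$.
\end{lema}

\begin{demo}
Assume $\K$ is exact. For an object $a$, let $Z_a$ be the image of $\eps:\Z\K(a,-)\to\Z$. Its colimit is $\Z$. If $a$ and $b$ had no common target, $Z_a\oplus Z_b$ would be a subfunctor of $\Z$, and $\Z^2$ would embed in $\Z$. Hence $\K$ is directed. Next, the transformation
\begin{equation}\label{phi}
\varphi:\Z\K(d,-)\to\Z\K(c,-)^m,\qquad \varphi(h)=(hf_i-hf_0)_{1\le i\le m},
\end{equation}
is zero on colimits. Therefore $\eps:\colim\ker\varphi\to\Z$ is onto. Since $\K$ is directed, every element of a colimit comes from a single object. This gives $(*)$.

Conversely, $(*)$ shows that any $z\in\Z\K(c,d)$ with $\eps(z)=0$ is annihilated by some $h$ with $\eps(h)=1$. By iteration, one $h$ serves for finitely many such elements with target $d$, even if their sources differ.

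Let $F'\subset F$, and let $x\in F'(a)$ have class zero in $\colim F$. Then $x=\sum_i(f_iy_i-y_i)$ in $\bigoplus_kF(k)$, where $f_i:c_i\to c_i'$ and $y_i\in F(c_i)$. Choose morphisms $u_k:k\to d$ from the finitely many objects involved to one object $d$. Then
$$u_ax=\sum_i(u_{c_i'}f_i-u_{c_i})y_i .$$
Thus $hu_ax=0$ for some $h$ with $\eps(h)=1$. The elements $hu_ax$ and $x$ have the same class in $\colim F'$, so this class is zero. Hence $\colim$ preserves monomorphisms.
\end{demo}

\begin{lema}\label{coh}
Let $\K$ be connected and exact, and let $G:\K^{\rm op}\to\Ab$ be a functor. If all the groups $G(k)$ are finite, then $\HH^n(\K,G)=0$ for $n\geq1$. If $\K$ has countably many morphisms, then $\HH^n(\K,G)=0$ for $n\ge2$.
\end{lema}

\begin{demo}
In the first case $G=\Hom(F,\Q/\Z)$ for a covariant functor $F$, and so $\HH^n(\K,G)=\Hom(\HH_n(\K,F),\Q/\Z)$.

In the second case choose objects $d_j$ and elements $h_j\in\Z\K(d_j,d_{j+1})$ with $\eps(h_j)=1$, subject to two requirements. Every object must map to some $d_j$, and every $z\in\Z\K(c,d_j)$ with $\eps(z)=0$ must be annihilated by $h_l\cdots h_j$ for some $l$. These are countably many conditions, and Lemma \ref{isbell} allows us to meet them one at a time. Then the constant presheaf $\Z$ is the colimit of the sequence of projectives $\Z\K(-,d_j)$. The telescope is a projective resolution of length one.
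\end{demo}

\section{Grothendieck construction and the colimit}

An object of $\int_\K\LL$ is a pair $(k,x)$ with $x$ in $\LL(k)$. A morphism $(k,x)\to(k',x')$ consists of $\alpha:k\to k'$ and $\xi:\LL(\alpha)x\to x'$. From \cite{T} and \cite[XII.5.7]{BK} one obtains a natural spectral sequence
\begin{equation}\label{ss}
\textstyle \E^2_{pq}=\HH_p(\K,\HH_q(\LL(-)))\Rightarrow\HH_{p+q}(\int_\K\LL).
\end{equation}
Its edge homomorphism $\colim\HH_q(\LL(k))\to\HH_q(\int_\K\LL)$ is induced by the inclusions of the fibres. We regard sets as discrete categories and groups as categories with one object. If $\LL$ has values in groups, the terminal functor is a retract of $\LL$. In that case all differentials leaving the row $q=0$ vanish.

For $M:\K\to\Sets$ one has $\pi_0(\int_\K M)=\colim M$ and $\HH_*(\int_\K M)=\HH_*(\K,\Z M)$. We call $M$ \emph{connected} if its colimit is a point.

\begin{lema}\label{perm}
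The following conditions on $\K$ are equivalent.
\begin{enumerate}
\item[(a)] $\K$ is strict.
\item[(b)] For every $M:\K\to\Sets$, the components of $\B\int_\K M$ are contractible.
\item[(c)] $\HH_n(\K,\Z M)=0$ for every $M:\K\to\Sets$ and every $n>0$.
\end{enumerate}
\end{lema}

\begin{demo}
Condition (b) is (a) for discrete diagrams, and it implies (c). For a simplicial diagram $Y$, the map $\hocolim Y\to\colim Y$ is the diagonal of the bisimplicial map given in degree $n$ by $\N\int_\K Y_n\to\colim Y_n$. Hence (b) implies (a).

Assume (c). A covering of $\B\int_\K M$ is given by a functor $W:\int_\K M\to\Sets$ which inverts all morphisms. Its total space is $\B\int_\K M'$, where $M'(k)=\bigsqcup_{x\in M(k)}W(k,x)$. Thus all connected coverings of a component of $\B\int_\K M$ are acyclic. In particular every cyclic subgroup of its fundamental group is trivial. The component is simply connected and acyclic, hence contractible.
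\end{demo}

\begin{teo}\label{strict}
Every exact category is strict. In particular, if $\K$ is exact, then $\colim_\K$ preserves all objectwise weak equivalences of simplicial sets, and $\N\int_\K\LL$ is naturally weakly equivalent to $\colim_k\N\LL(k)$.
\end{teo}

\begin{demo}
An exact category satisfies condition (c) of Lemma \ref{perm}. The remaining assertions follow from the homotopy invariance of $\hocolim$ and Thomason's theorem.
\end{demo}

Here the colimit has to be formed after taking nerves. For colimits in $\CAT$, the answer is the one Oberst expected.

\begin{prop}
Let $\K$ be connected. The functor $\int_\K\LL\to\colim\LL$ is a weak equivalence for every $\LL:\K\to\CAT$ if and only if $\K$ is filtered.
\end{prop}

\begin{demo}
The condition is sufficient, since the nerve commutes with filtered colimits. For the converse, taking $\LL$ discrete shows that $\K$ is strict.

We claim that any two elements of a connected functor $M:\K\to\Sets$ have a common image. Otherwise they generate a subfunctor $U$ with two components. Consider the exact sequence
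$$0\to\Z U\to\Z M\oplus\Z M\to\Z[M\sqcup_UM]\to0.$$
By Lemma \ref{perm} its first map is injective on colimits. But on colimits it is $(s,t)\mapsto(s+t,-s-t)$, a contradiction. In particular $\K$ is directed.

Now put $M=\K(c,-)$, and let $\LL$ be the diagram of groups $A=\Z M\oplus\Z M$. As $\K$ is directed, its colimit in $\CAT$ is an abelian group, and so it is $\Z^2$. In (\ref{ss}) we have $\E^2_{21}=\HH_2(\K,A)=0$. Therefore $\E^2_{02}=\colim\Lambda^2A$ embeds in $\HH_2(\Z^2)=\Z$. Since $\Z[M\times M]$ is a summand of $\Lambda^2A$, the functor $M\times M$ is connected. For $f,g:c\to d$, the elements $(f,g)$ and $(f,f)$ then have a common image. Hence $hf=hg$ for some morphism $h$.
\end{demo}

\section{The first criterion}

A category is filtered when all finite diagrams in it have cocones. We show that exactness is the homological version of this property.

By a \emph{surface} we mean a finite poset whose classifying space is a closed connected orientable surface. By simplicial approximation, any map from a finite simplicial complex to $\B\C$ is homotopic to one induced by a functor on the face poset of a subdivision. So finitely many classes in $\HH_*(\C)$ always come from a single finite poset. Moreover, $\HH_2(\C)$ is generated by images of fundamental classes of surfaces.

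\begin{teo}\label{first}
For a connected category $\K$ the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\K$ is exact.
\item[(b)] For every $\LL:\K\to\CAT$, the map $\colim\HH_*(\LL(k))\to\HH_*(\int_\K\LL)$ is an isomorphism.
\item[(c)] For every finite poset $J$ and every functor $\Phi:J\to\K$, there is a map of finite posets $u:J'\to J$, surjective on integral homology, such that $\Phi u$ has a cocone.
\item[(d)] For every surface $J$ and every functor $\Phi:J\to\K$, there is a map of finite posets $u:J'\to J$, surjective on $\HH_2$, such that $\Phi u$ has a cocone.
\end{enumerate}
\end{teo}

\begin{demo}
The spectral sequence (\ref{ss}) shows that (a) implies (b). Clearly (c) implies (d).

Assume (a), and let $\Phi:J\to\K$ be given. Let $\LL(k)$ be the category of pairs $(j,\Phi(j)\to k)$. The projection $\int_\K\LL\to J$ has a left adjoint, which sends $j$ to the identity of $\Phi(j)$. So it is a homotopy equivalence, and (b) gives $\colim\HH_*(\LL(k))\cong\HH_*(J)$. The group $\HH_*(J)$ is finitely generated and $\K$ is directed. Hence $\HH_*(\LL(e))\to\HH_*(J)$ is onto for some $e$. Choose a finite poset $J'$ and a functor $J'\to\LL(e)$ carrying preimages of a finite set of generators. Such a functor is the same as a map $u:J'\to J$ together with a cocone on $\Phi u$ with vertex $e$. This proves (c).

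Both (b) and (d) imply that
\begin{equation}\label{edge}
\textstyle\colim\HH_2(\LL(k))\to\HH_2(\int_\K\LL)\quad\mbox{is onto for every }\LL .
\end{equation}
For (b) this is clear. Assume (d), and let $\Psi:J\to\int_\K\LL$ be a functor on a surface, say $\Psi(j)=(\Phi(j),x_j)$. Choose $u:J'\to J$ as in (d), with cocone $\gamma_i:\Phi u(i)\to e$. The objects $\LL(\gamma_i)x_{u(i)}$ define a functor $J'\to\LL(e)$. The morphisms $(\gamma_i,{\rm id})$ form a natural transformation from $\Psi u$ to its composite with $\LL(e)\subset\int_\K\LL$. Since the fundamental class $[J]$ lifts to $J'$, the class $\Psi_*[J]$ comes from $\LL(e)$. This proves (\ref{edge}).

Finally, assume (\ref{edge}), and apply it to a functor $F:\K\to\Ab$ viewed as a diagram of groups. It gives $\E^\infty_{11}=0$. The only differential which could affect $\E^2_{11}=\HH_1(\K,F)$ starts in the row $q=0$, and so it vanishes. Hence $\HH_1(\K,F)=0$ for all $F$, which is (a).
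\end{demo}

\begin{obser}\rm
In (d) one may replace $J'$ by a disjoint union of surfaces representing a lift of $[J]$. Then $u$ is a map of degree one in the usual sense.
\end{obser}

\section{Ramsey categories and the second criterion}

We say that $\K$ is a \emph{Ramsey category} if it is directed and has the following property. For every finite set $S\subset\K(c,d)$ and every $r\geq1$ there is an object $e$ such that, for any colouring of $\K(c,e)$ with $r$ colours, the set $hS$ is monochromatic for some $h:d\to e$. When the sets of morphisms are finite, this is the usual Ramsey property for embeddings. Filtered categories are Ramsey, since there $hS$ can be made a single morphism.

\begin{teo}\label{ramsey}
Every Ramsey category is exact, and hence strict. More precisely, if $e$ witnesses the Ramsey property for $S=\{f_0,\dots,f_m\}$, $m\geq1$, and for $(3m)^m$ colours, then the equations $(*)$ have a solution $h\in\Z\K(d,e)$.
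\end{teo}

\begin{demo}
By Lemma \ref{isbell} and Theorem \ref{strict}, it suffices to prove the second assertion. Let $\varphi_e$ be the value of (\ref{phi}) at $e$, and write $\eps(\ker\varphi_e)=n\Z$ with $n\ge0$. Suppose that $n\ne1$. Then there is $t\in\R/\Z$ with $nt=0$ whose distance $\|t\|$ from $0$ is at least $1/3$. Indeed, take $t=1/2$ if $n=0$, and $t=\lfloor n/2\rfloor/n$ otherwise.

The homomorphism $h\mapsto\eps(h)t$ vanishes on $\ker\varphi_e$, so it is defined on the image of $\varphi_e$. Since $\R/\Z$ is divisible, it extends to $\Z\K(c,e)^m$. In other words, there are functions $\chi_1,\dots,\chi_m:\K(c,e)\to\R/\Z$ such that
$$\sum_{i=1}^m\bigl(\chi_i(hf_i)-\chi_i(hf_0)\bigr)=t\qquad\mbox{for every morphism } h:d\to e.$$
Divide the circle into $3m$ half-open arcs of equal length. Colour $g\in\K(c,e)$ by the list of the arcs containing $\chi_1(g),\dots,\chi_m(g)$. For some $h$ the set $hS$ is monochromatic. Each term of the above sum then has distance less than $1/(3m)$ from $0$. Hence $\|t\|<1/3$, a contradiction.
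\end{demo}

\begin{obser}\rm
The following classes of finite structures, with embeddings as morphisms, are Ramsey categories; see \cite[Section 6]{KPT} for statements and references.
\begin{itemize}
\item Ordered sets (Ramsey).
\item Ordered graphs, ordered $K_n$-free graphs and ordered hypergraphs (Ne\v set\v ril--R\"odl, Abramson--Harrington).
\item Ordered metric spaces (Ne\v set\v ril).
\item Naturally ordered Boolean algebras (Graham--Rothschild).
\item Naturally ordered vector spaces over a finite field (Graham--Leeb--Rothschild).
\end{itemize}
None of these categories is filtered, since all morphisms are monomorphisms and there are distinct parallel ones. For the first of them, exactness is the result of \cite{IM}.
\end{obser}

Let $\tL(k)$ be the comma category of the projection $\int_\K\LL\to\K$ over $k$, and let $i_k:\tL(k)\to\int_\K\LL$ be the forgetful functor. For a natural system $\D$ on $\int_\K\LL$, let $\mathbb H^q$ be the presheaf $k\mapsto\HH^q(\tL(k),i_k^*\D)$.

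\begin{coro}\label{bw}
Let $\K$ be a Ramsey category, $\LL:\K\to\CAT$ a functor and $\D$ a natural system on $\int_\K\LL$. If $\K$ has countably many morphisms, there are exact sequences
$$\textstyle 0\to\HH^1(\K,\mathbb H^{n-1})\to\HH^n(\int_\K\LL,\D)\to\lim\mathbb H^n\to0.$$
If $\K$ is of any size and all the presheaves $\mathbb H^q$ have finite values, then $\HH^n(\int_\K\LL,\D)\cong\lim\mathbb H^n$.
\end{coro}

\begin{demo}
By \cite[Theorem 4.1]{PR} there is a first quadrant spectral sequence with $\E_2^{pq}=\HH^p(\K,\mathbb H^q)$ converging to $\HH^{p+q}(\int_\K\LL,\D)$. Apply Theorem \ref{ramsey} and Lemma \ref{coh}.
\end{demo}

Many categories become Ramsey after adding a finite amount of structure to each object. For a presheaf of sets $X$ on $\K$, let $\K_X$ be its category of elements. Its objects are the pairs $(k,x)$ with $x\in X(k)$, and a morphism $(k,x)\to(k',x')$ is a morphism $u:k\to k'$ with $u^*x'=x$. We call $X$ a \emph{Ramsey expansion} if all the sets $X(k)$ are finite and non-empty and $\K_X$ is a Ramsey category. By a theorem of Zucker \cite{Z}, every Fra\"\i ss\'e class of finite relational structures with finite Ramsey degrees has one.

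For a commutative ring $R$, an \emph{invariant $R$-measure} on $X$ is a family $\mu_k\in R[X(k)]$ such that the coefficients of each $\mu_k$ have sum $1$, and $u^*\mu_{k'}=\mu_k$ for all $u:k\to k'$.

\begin{teo}\label{second}
Let $X$ be a Ramsey expansion of $\K$. Then $\K$ is exact if and only if $X$ has an invariant $\Z/n$-measure for every $n\geq2$.
\end{teo}

\begin{demo}
Note that $\K$ is connected. Assume it is exact, and let $F(k)$ be the group of functions $X(k)\to\Z/n$. This is a covariant functor, which contains the constant functor $\Z/n$. So $\Z/n\to\colim F$ is injective. As $\Z/n$ is self-injective, this map has a retraction. Such a retraction is a compatible family of linear forms on the groups $F(k)$ taking the value $1$ on the function $1$, that is, an invariant measure.

Conversely, assume the measures exist. For each $n$ they form a non-empty compact space. Passing to the inverse limit, we get an invariant measure with values in the profinite completion $\widehat\Z$. Thus the constant presheaf $\widehat\Z$ is a retract of $\widehat\Z[X]$. Therefore the functor $F\mapsto\widehat\Z\otimes\colim_\K F$ is a retract of
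$$F\mapsto\widehat\Z[X]\otimes_\K F=\widehat\Z\otimes\colim_{(k,x)\in\K_X}F(k).$$
The latter is exact by Theorem \ref{ramsey}. Since $\widehat\Z$ is faithfully flat over $\Z$, the category $\K$ is exact.
\end{demo}

\section{Two examples}

Let $\PP$ be the category whose objects are finite sets with a partial order $\prec$ and a linear order $<$, no relation between the two being assumed. Morphisms are the injections which preserve and reflect both orders.

We will construct an invariant $\Z$-measure on linear extensions. For this we need the basis of Varchenko and Gel'fand \cite{VG}, in the form established for cones by Dorpalen-Barry \cite{D}. Let $U$ be a non-empty open convex subset of a finite dimensional real vector space, and let $\ell_1,\dots,\ell_r$ be non-zero linear forms. The \emph{chambers} are the components of $U\setminus\bigcup_i\ker\ell_i$. For $I\subset\{1,\dots,r\}$, let $x_I$ be the function on chambers which is $1$ if $\ell_i>0$ for all $i\in I$, and $0$ otherwise. Call $I$ \emph{admissible} if $\bigcap_{i\in I}\ker\ell_i$ meets $U$ and no form $\ell_i$, $1\le i\le r$, lies in the span of $\{\ell_j: j\in I,\ j>i\}$.

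\begin{lema}\label{basis}
The functions $x_I$, with $I$ admissible, form a basis of the group of integer valued functions on chambers.
\end{lema}

\begin{demo}
We use induction on $r$, the case $r=0$ being clear. The admissible sets not containing $r$ are those of the list $\ell_1,\dots,\ell_{r-1}$. If $\ker\ell_r$ misses $U$, or if $\ell_r$ is proportional to an earlier form, then removing $\ell_r$ changes neither the chambers nor the admissible sets.

Otherwise, restrict $\ell_1,\dots,\ell_{r-1}$ to $\ker\ell_r$, with the convex set $U\cap\ker\ell_r$. A set $I$ containing $r$ is admissible exactly when $I\setminus\{r\}$ is admissible for the restricted list. The jump of a function across $\ker\ell_r$ is a function on the chambers of the restricted list. It vanishes exactly for the functions defined on the chambers of $\ell_1,\dots,\ell_{r-1}$. For $r\in I$, the jump of $x_I$ is $x_{I\setminus\{r\}}$. The result follows from the induction hypothesis for the two shorter lists.
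\end{demo}

\begin{teo}\label{posets}
The category $\PP$ is exact, but it is not a Ramsey category.
\end{teo}

\begin{demo}
Let $X(P)$ be the set of linear extensions of $(P,\prec)$. Finite posets with a linear extension have the Ramsey property \cite{PTW}, and they keep it when an arbitrary linear order is added \cite{S,B}. So $X$ is a Ramsey expansion of $\PP$. By Theorem \ref{second}, it suffices to find an invariant $\Z$-measure.

Let $U_P\subset\R^P$ be the set of $t$ such that $t_x<t_y$ whenever $x\prec y$. Take the forms $t_y-t_x$ for $x<y$, in the lexicographic order of the pairs $(x,y)$. The chambers are the elements of $X(P)$. For a function $X(P)\to\Z$, let $\mu_P$ give its coefficient at $x_\emptyset=1$ in the basis of Lemma \ref{basis}. This linear form is an element of $\Z[X(P)]$ whose coefficients have sum $1$.

Let $P\subset Q$ be a morphism. To prove invariance, we check that a set $I$ admissible for $P$ remains admissible for $Q$. The forms of $P$ appear in the same order among those of $Q$. A form involving a point outside $P$ is not in their span. Finally, the projection $U_Q\to U_P$ is onto, because a strictly monotone function extends one point at a time, by transitivity of $\prec$. Hence pulling back functions sends $1$ to $1$, and the other basis elements to basis elements different from $1$. Thus $\mu$ is invariant.

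The failure of the Ramsey property is known \cite{S}, and the argument is short. Let $c$ be the antichain with two elements. Let $d$ contain two triples $x<y<z$ in which $y$ is incomparable with $x$ and $z$, one with $x\prec z$ and one with $z\prec x$. Given $e$, fix a linear extension of $(e,\prec)$. Colour each incomparable pair according to whether this extension agrees with $<$ on it. In any copy of $d$, the first triple contains a pair on which they agree, and the second contains a pair on which they disagree.
\end{demo}

Now let $\V$ be the category whose objects are finite $\F_2$-vector spaces, with a linear order on the underlying set in which $0$ is the least element. Morphisms are the linear injections which preserve the order. The zero space is an initial object, and objects have no non-trivial automorphisms.

The next lemma is a construction of the type studied by Kubi\'s and Ma\v sulovi\'c \cite{KM} under the name of Kat\v etov functors. If $a$ is a subspace of $b$ and $y\in b\setminus a$, the \emph{predecessor} $y^-$ is the largest element of $a$ below $y$.

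\begin{lema}\label{kat}
For every $f:a\to b$ in $\V$ there are a functor $T:\V\to\V$ and a natural transformation $\eta:{\rm id}\to T$ such that $\eta_kg$ factors through $f$ for every $g:a\to k$. In particular, $\V$ has amalgamation: every span completes to a commutative square.
\end{lema}

\begin{demo}
Regard $f$ as an inclusion and write $b=a\oplus q$. Put $T(k)=k\oplus\bigoplus_{g\in\V(a,k)}q$, and let $\eta_k$ be the inclusion of $k$. A morphism $u$ acts by $u$ on $k$, and sends the summand indexed by $g$ identically to the summand indexed by $ug$. Each $g$ extends to a linear injection $\bar g:b\to T(k)$, by means of its own summand.

It remains to order $T(k)$. Order $\V(a,k)$ lexicographically. Give $z\in k$ the key $(z)$, and give $\bar g(y)$, for $y\in b\setminus a$, the key $(g(y^-),g,y)$. Order these elements lexicographically by their keys, a key coming before its extensions. Place all other elements of $T(k)$ above them, in the lexicographic order of their coordinates. Then $\eta_k$ and all the maps $\bar g$ are increasing. The map $T(u)$ preserves and reflects the division into elements with and without keys, and it is increasing on each part. So $T$ is a functor, and $\eta_kg=\bar gf$.
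\end{demo}

Call $F:\V\to\Ab$ a \emph{torsion} functor if each of its elements is annihilated by some morphism. By amalgamation, the elements with this property form a subfunctor of any $F$.

\begin{lema}\label{torsion}
If $F$ is a torsion functor, then $\HH_n(\V,F)=0$ for all $n\ge0$.
\end{lema}

\begin{demo}
Using filtered colimits and extensions, we may assume that $F$ is generated by one element $x\in F(a)$, with $fx=0$. Take $T$ and $\eta$ from Lemma \ref{kat}. Then $F\eta:F\to FT$ is zero. On the other hand, for any functor $F$ the composite
$$\HH_*(\V,F)\xrightarrow{F\eta}\HH_*(\V,FT)\xrightarrow{T_*}\HH_*(\V,F)$$
is the identity. Indeed, it is an endomorphism of a universal $\delta$-functor which is the identity in degree zero.
\end{demo}

Let $M:\V\to\Sets$ be a functor. For $x,y\in M(a)$, write $x\approx y$ if $ux=uy$ for some morphism $u$. By amalgamation this is an equivalence relation, which is preserved and reflected by all morphisms. A subspace $c\subset a$ \emph{supports} $x\in M(a)$ if $fx\approx gx$ whenever $f,g:a\to b$ agree on $c$.

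\begin{lema}\label{support}
If $c$ and $c'$ support $x\in M(a)$, then so does $c_0=c\cap c'$.
\end{lema}

\begin{demo}
Predecessors are taken in $c_0$ throughout. Let $f,g:a\to b$ agree on $c_0$. After enlarging $b$, there is $h:a\to b$ which agrees with them on $c_0$ and has the following two properties:
\begin{itemize}
\item $h(a)\cap(f(a)+g(a))=h(c_0)$;
\item $f(y),g(y)<h(y')$ whenever $y,y'\in a\setminus c_0$ have the same predecessor.
\end{itemize}
To obtain $h$, form the linear pushout of $b$ and $a$ over $c_0$. Put the new copy of $a\setminus c_0$ at the tops of the appropriate gaps of $f(c_0)$, and put the remaining new vectors last. By symmetry it suffices to prove that $fx\approx hx$.

Write $a=c_0\oplus v\oplus v'\oplus w$, with $c=c_0\oplus v$ and $c'=c_0\oplus v'$. Put $m=|a|$ and $N=2m+2$. Take copies $v_j,v_j'$ of $v,v'$ for $0\le j\le N/2$, and copies $w_i$ of $w$ for $0\le i\le N$. The first copies are the images under $f$, and the last copies are the images under $h$. All other copies are added to $b$ as new direct summands, giving a vector space $b'$. Let $f_i:a\to b'$ agree with $f$ on $c_0$ and send
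$$v\to v_{\lfloor i/2\rfloor},\qquad v'\to v'_{\lceil i/2\rceil},\qquad w\to w_i .$$
Then $f_0=f$ and $f_N=h$. The maps $f_i$ and $f_{i+1}$ agree on $c$ for even $i$, and on $c'$ for odd $i$. So it is enough to extend the order of $b$ to $b'$ in such a way that all the $f_i$ are increasing.

Let $A=\bigcup_if_i(a)$. Then $A\cap b=f(a)\cup h(a)$. An equality $f_i(y)=f_j(y')$ with $i\neq j$ forces $y=y'$, and it holds only in three cases:
$$y\in c_0;\qquad y\in c\mbox{ and }\lfloor i/2\rfloor=\lfloor j/2\rfloor;\qquad y\in c'\mbox{ and }\lceil i/2\rceil=\lceil j/2\rceil .$$
Let $\rho(y)\in\{1,\dots,m\}$ be the position of $y$ in $a$. For $y\in c_0$, give $f_i(y)$ the key $(y,-\infty)$. For $y\notin c_0$, give it the key $(y^-,\rho(y)+s_i(y))$, where
$$s_i(y)=\begin{cases}\lfloor i/2\rfloor&\mbox{if }y\in c,\\ \lceil i/2\rceil-1/2&\mbox{if }y\in c',\\ i/2&\mbox{otherwise.}\end{cases}$$
The keys are well defined on $A$. Order $A$ lexicographically by keys, breaking ties arbitrarily.

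Since $s_i(y)$ is always $i/2$ or $(i-1)/2$, each $f_i$ is increasing. For $y\notin c_0$, the second entry of the key is at most $m$ when $i=0$, and exceeds $m$ when $i=N$. Hence the orders of $A$ and $b$ agree on $A\cap b$. Two linear orders which agree on their intersection extend to their union. Putting the other vectors of $b'$ last completes the proof.
\end{demo}

\begin{teo}\label{spaces}
The category $\V$ is strict, but it is not exact.
\end{teo}

\begin{demo}
By Lemma \ref{perm}, for strictness we must show that $\HH_n(\V,\Z M)=0$ for $n>0$ and every connected $M$. By Lemma \ref{support}, each $x\in M(a)$ has a least support $\sigma(x)\subset a$.

We claim that $\sigma(ux)=u\sigma(x)$ for $u:a\to a'$. The subspace $u\sigma(x)$ supports $ux$, so $\sigma(ux)=u(c_1)$ with $c_1\subset\sigma(x)$. Let $f,g:a\to b$ agree on $c_1$. By amalgamation there are $t:b\to b'$ and $f',g':a'\to b'$ with $f'u=tf$ and $g'u=tg$. Then $f'ux\approx g'ux$, and so $fx\approx gx$. Thus $c_1$ supports $x$, which proves the claim.

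As $M$ is connected, all the least supports are isomorphic to one object $c$, and the isomorphisms are unique. So $\sigma$ defines a natural transformation $M\to\V(c,-)$. We show that the kernel and cokernel of $\Z M\to\Z\V(c,-)$ are torsion functors.

For the cokernel, amalgamate a given morphism $c\to a$ with any $\sigma(x)$. The kernel is spanned by the differences $x-y$ with $\sigma(x)=\sigma(y)$. By connectedness and amalgamation, $fx=gy$ for some $f,g$. Then $f$ and $g$ agree on the least support of $x$. Hence $gx\approx fx=gy$, so $x\approx y$, and $x-y$ is annihilated by a morphism. By Lemma \ref{torsion}, $\Z M$ has the same homology as the projective functor $\Z\V(c,-)$. Therefore $\V$ is strict.

To see that $\V$ is not exact, let $c$ have basis $v,x$, with $0<v<x<x+v$. Let $d$ have basis $v,x_1,x_2,x_3$, and put $x_4=v+x_1+x_2+x_3$. Order $d$ so that $v<x_i<x_i+v$ for $1\le i\le4$. Define $f_i:c\to d$ by $f_i(v)=v$ and $f_i(x)=x_i$.

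Suppose that $h=\sum n_gg\in\Z\V(d,e)$ has $\eps(h)$ odd and satisfies $hf_1\equiv\dots\equiv hf_4$ modulo $2$. Since $gf_i(v)=g(v)$, the same congruences hold for the part of $h$ on which $g(v)$ has a given value. One of these parts has odd sum of coefficients. So we may assume that $g(v)=z$ for all $g$ occurring in $h$, where $z\neq0$. The vector $y=\sum n_gg(x_i)$ of $e$ does not depend on $i$, and
$$z=\sum_g n_gg(v)=\sum_{i=1}^4\sum_g n_gg(x_i)=4y=0.$$
This contradiction shows that $(*)$ fails, even modulo $2$.
\end{demo}

\begin{obser}\rm
A strict category may even have infinite homological dimension. The first half of the proof of Lemma \ref{isbell} works modulo $2$, so $\HH_1(\V,F)\ne0$ for some diagram $F$ of $\F_2$-vector spaces. By the K\"unneth formula, $\V^n$ has non-zero homology in degree $n$ for suitable coefficients. Embed $\V^n$ in $\V^{n+1}$ by means of the zero space, and let $\V^\infty$ be the union. Each $\V^n$ is a retract of $\V^\infty$, so $\V^\infty$ has infinite homological dimension. On the other hand, a colimit over $\V^\infty$ is a sequential colimit of iterated colimits over $\V$, and the same holds for homotopy colimits. Hence $\V^\infty$ is strict.
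\end{obser}

\begin{obser}\rm
Lemma \ref{perm} characterizes strict categories by a condition on all set valued functors. We do not know a characterization of them by cocones on finite diagrams, like the one given in Theorem \ref{first} for exact categories.
\end{obser}

\end{document}
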